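# The exact planning depth for switched LQR

Claude

*Autonomous unpublished manuscript*

**Abstract.** Granzotto, Postoyan, Nešić, Daafouz and Buşoniu proved that their tree search TROOP stabilizes a switched linear system at depth about $\alpha^{-1}\ln(1/(\alpha\alpha_0))$. Here $\alpha$ is a guaranteed decay rate and $\alpha_0$ measures the accuracy of the initial bounds on the value function. We keep their assumptions and their search, and change only which computed plan is applied. Depth about $\alpha_0^{-1}(1+\ln(\alpha_0/\alpha))$ then suffices. For fixed $\alpha_0$ and a fixed number of modes, the worst-case tree size drops from superexponential to polynomial in $1/\alpha$.

We determine the exact depth needed for a prescribed closed-loop cost ratio, and the exact horizon for the unmodified controller. Under the Strong Exponential Time Hypothesis, our depth is also, to within 2, the best exponent of the number of modes in the running time of any controller.

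## 1. Setting and previous results

Consider
$$x^+=A_ix+B_iu,\qquad \ell(x,u,i)=x^\top Q_ix+u^\top R_iu,$$
where $x\in\mathbb R^n$, $i\in\{1,\dots,M\}$ and $Q_i,R_i\succ0$. An *input* is a pair $(u,i)$. Let $V$ be the optimal infinite-horizon cost. Given matrices $\underline P\succeq0$ and $\overline P\succ0$, put
$$q(x)=\min_i x^\top Q_ix,\qquad L(x)=x^\top\underline Px,\qquad U(x)=x^\top\overline Px .$$
We make exactly the assumptions of [1]:

- **(A1)** $L(x)\le \ell(x,u,i)+L(A_ix+B_iu)$ for all $x,u,i$.
- **(A2)** The optimal cost is attained, and $V\le U$.
- **(A3)** $\alpha U\le q$ and $\alpha_0(U-L)\le q$, where $0<\alpha<1$ and $\alpha_0>0$.

Since $L\ge0$, we may and do take $\alpha_0\ge\alpha$. A system satisfying (A1)–(A3) is called *admissible*.

Along a trajectory $x_0=x,x_1,\dots$ with stage costs $\ell_j$, write $S_j=\ell_0+\dots+\ell_{j-1}$. A *$k$-plan* at $x$ is a sequence of $k$ inputs minimizing $S_k+L(x_k)$. The minimum is $V_k(x)$.

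TROOP finds a $d$-plan by searching the tree of mode words. The cost of a word of length $k$ is the minimum of $S_k+L(x_k)$ over the continuous inputs. TROOP repeatedly selects and expands a leaf of least cost, until it selects a word of length $d$. In the worst case it visits on the order of $M^d$ nodes. The *fixed-horizon controller* applies the first input of any $d$-plan.

**The source.** Theorem 1 of [1] states that this controller is globally exponentially stabilizing if $d\ge2$ and
$$(1-\alpha)^{d-1}<\alpha\alpha_0 .\tag{1}$$
Theorem 2 of [1], in its relative form, gives $V-V_d\le\alpha_0^{-1}(1-\alpha)^{d-1}V$.

**Other results.** The general literature improves on these bounds.

- Lincoln and Rantzer [2] give $V-V_d\le(1-\alpha)^dV$.
- For $L=0$, the analysis of Grüne [3] and of Grüne, Pannek, Seehafer and Worthmann [4] gives stability when $(1-\alpha)^{d-1}<\alpha$. Applying half of each plan before replanning reduces the depth to about $(2\ln2)/\alpha$ [4].
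- Köhler, Zeilinger and Grüne [5] treat terminal costs with $V_1\le(1+\epsilon_f)L$. For fixed $\epsilon_f>0$, their horizon is of order $\alpha^{-1}\ln(1/\alpha)$.

Recent work adds general stopping criteria [6] and weighted tail costs [7]. I know of no earlier depth bound in terms of $(\alpha,\alpha_0)$ that is $o(1/\alpha)$ for fixed $\alpha_0\le1$.

The regime $\alpha\ll\alpha_0$ arises from slow dynamics whose cost is well known. For example, append a state $z^+=\sqrt{1-\alpha'}\,z$ with cost $z^2$, and add $z^2/\alpha'$ to both $L$ and $U$. This forces $\alpha\le\alpha'$ and leaves $\alpha_0$ unchanged.

## 2. New results

For $0<\varepsilon<1$ put
$$\eta=1-\varepsilon,\qquad b=\frac{\alpha}{1-\alpha},\qquad \lambda=\frac{1-\alpha}{1-\varepsilon\alpha}=\frac1{1+\eta b},\qquad \rho(\varepsilon)=\frac{1-\varepsilon\alpha}{1-\varepsilon}.$$
The function $\rho$ increases strictly from $1$ to $\infty$. Write $x(t)$ and $\ell(t)$ for closed-loop states and stage costs. A controller has **property $G(\varepsilon)$** if every closed-loop solution satisfies
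$$\sum_{s\ge t}\ell(s)\le\rho(\varepsilon)\,\lambda^t\,V(x(0))\qquad\text{for all }t\ge0 .$$
At $t=0$ this bounds the closed-loop cost. Since $q(x(t))\le\ell(t)$ and $V\le U$, it also implies global exponential stability.

### The selection rule

Let $\pi_k(x)$ be the $k$-plan whose mode word is lexicographically first. Its continuous inputs are unique because $R_i\succ0$. One run of TROOP to depth $d$ finds all of $\pi_1(x),\dots,\pi_d(x)$ (Lemma 1). For $1\le j<k$, evaluate along $\pi_k(x)$ the score
$$w_{k,j}(x)=\eta S_j+U(x_j)-\varepsilon q(x_j),$$
and put
$$W_d(x)=\min_{1\le j<k\le d}w_{k,j}(x).$$

> **Selection rule of depth $d$.** Choose a pair $(k,j)$ attaining $W_d(x)$, and apply the first input of $\pi_k(x)$.

This is a memoryless state feedback. Optimizing over the stopping index is an idea from contraction-based and flexible-step predictive control [8, 9], and we use the relaxed dynamic programming inequality of [2, 10]. The contributions here are the score, the depth bound and its optimality.

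For $0<\varepsilon<\min\{1,1/\alpha_0\}$ define
$$D(\varepsilon)=1+\min\Big\{m+r:\ m,r\in\mathbb Z_{\ge0},\ \ \eta(1-\varepsilon\alpha_0)^m+\lambda^r\le1\Big\}.\tag{2}$$
For $\alpha_0\le1$ define
$$D_*=1+\min_{m\in\mathbb Z_{\ge0}}\Big\{m+\frac{1-\alpha}{\alpha}(1-\alpha_0)^m\Big\}.\tag{3}$$
When $\alpha_0>1$, every depth is stabilizing (Section 7).

**Theorem 1 (sufficient depth).** Consider an admissible system, and let $0<\varepsilon<\min\{1,1/\alpha_0\}$.

(a) If $d\ge D(\varepsilon)$, the selection rule has property $G(\varepsilon)$. Moreover,
$$D(\varepsilon)\le3+\frac{1+\ln(1+\varepsilon\alpha_0/\alpha)}{\varepsilon\alpha_0}.$$

(b) If $\alpha_0\le1$ and $d>D_*$, the selection rule is globally exponentially stabilizing for all $\varepsilon$ close enough to $1$. Moreover,
$$D_*\le\min\Big\{\frac1\alpha,\ \ 2+\frac{1+\ln(\alpha_0/\alpha)}{\alpha_0}\Big\}.$$

(c) The following variant does not need to know $\alpha$ or $\alpha_0$. Keep a scalar $z$, initially $+\infty$. At state $x$, stop TROOP at the first depth $k\ge2$ with
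$$W_k(x)\le\min\{z,\ V_k(x)-\varepsilon q(x)\}.$$
Apply the selection rule of depth $k$, incurring stage cost $\ell$, and set $z=W_k(x)-\eta\ell$. This controller always stops by depth $D(\varepsilon)$ and has property $G(\varepsilon)$.

### Optimality

A *depth-$d$ planner* is any controller, possibly with memory, that at each time applies the first input of some $k$-plan with $1\le k\le d$. This covers fixed horizons, adaptive horizons and stopping criteria. It also covers multistep schemes, because tails of plans are plans.

**Theorem 2 (necessary depth).** Let $0<\alpha\le\alpha_0<1$ and $d\ge2$.

(a) If $d<D(\varepsilon)$, there are an admissible system and a state $x$ from which every depth-$d$ planner incurs a cost greater than $\rho(\varepsilon)V(x)$.

(b) If $d<D_*$, there are an admissible system and a state from which no depth-$d$ planner converges to the origin.

For the unmodified controller of [1], put
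$$\theta_k=\min_{m\in\{0,\dots,k\}}\frac{(1-\alpha)^{k-m}}{1+m\alpha_0}.$$

**Theorem 3 (fixed horizon).** Let $k\ge1$, $d\ge2$ and $0<\varepsilon<1$.

(a) Every admissible system satisfies $V-V_k\le\theta_kV$.

(b) If $\theta_{d-1}\le\varepsilon\alpha$, the fixed-horizon controller has property $G(\varepsilon)$. In particular, it is globally exponentially stabilizing if $\theta_{d-1}<\alpha$.

(c) For $\alpha\le\alpha_0\le1$ these statements are exact:

- Equality in (a) occurs at a nonzero state of some admissible system.
- If $\theta_{d-1}>\varepsilon\alpha$, some admissible system has a closed-loop solution costing more than $\rho(\varepsilon)V(x(0))$.
- If $\theta_{d-1}\ge\alpha$, some admissible system has a nonzero constant closed-loop solution.

The term $m=0$ in $\theta_k$ recovers the bound of [2] and the fixed-horizon threshold of [3, 4]. The term $m=1$ already implies Theorems 1 and 2 of [1].

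**Theorem 4 (arbitrary algorithms).** Fix rationals $0<\alpha\le\alpha_0<1$ and $0<\varepsilon<1$ with $D(\varepsilon)\ge4$, and fix $\tau>0$. Assume the Strong Exponential Time Hypothesis (SETH).

Then no deterministic controller, given an admissible system with $\underline P,\overline P$ and an initial state, all with rational entries of at most $\beta$ bits, guarantees cost at most $\rho(\varepsilon)V(x(0))$ in time
$$M^{D(\varepsilon)-2-\tau}\,\mathrm{poly}(n,\beta)$$
per step, preprocessing included.

By comparison, Theorem 1 achieves this cost with $O(M^{D(\varepsilon)})$ tree nodes per step.

The table compares stabilizing depths for $\alpha_0\le1$. Its last column evaluates the exact conditions at $\alpha=0.14$ and $\alpha_0=0.53$, the constants of the example in [1].

| Result | Approximate sufficient depth | Example |
|---|---|---|
| Condition (1), from [1] | $\alpha^{-1}\ln(1/(\alpha\alpha_0))$ | 19 |
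| Theorem 3, same controller | $\alpha^{-1}(1+\ln(1/\alpha_0))$ | 11 |
| Theorem 1, same search | $\alpha_0^{-1}(1+\ln(\alpha_0/\alpha))$ | 5 |

## 3. Proof of Theorem 1

By (A1), $S_j+L(x_j)$ is nondecreasing along every trajectory. Along a trajectory of finite cost we have $x_j\to0$, so this quantity converges to the total cost. Hence, along any $k$-plan at $x$,
$$S_j+L(x_j)\le V_k(x)\le V(x)\qquad(0\le j\le k).\tag{4}$$
The same monotonicity shows that extending a word cannot lower its cost.

**Lemma 1.**

(i) Let TROOP break ties lexicographically, with a word preceding its extensions. Then the first word of length $k$ that it selects is the word of $\pi_k(x)$.

(ii) For $k\ge2$, deleting the first input of $\pi_k(x)$ gives $\pi_{k-1}(x_1)$.

*Proof.* (i) Until the word of $\pi_k(x)$ is selected, one of its prefixes, possibly the word itself, is a leaf. That prefix costs at most $V_k(x)$. Any other word of length $k$ either costs more than $V_k(x)$, or is optimal and lexicographically later. In both cases the prefix is preferred.

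(ii) The tail of $\pi_k(x)$ is a $(k-1)$-plan at $x_1$. Conversely, the first input of $\pi_k(x)$ followed by $\pi_{k-1}(x_1)$ is a $k$-plan at $x$. Lexicographic minimality forces the two tails to have the same word, and therefore the same inputs. ∎

The main step is that some intermediate point of a long enough plan has a low score.

**Lemma 2.** If $d\ge D(\varepsilon)$, then $W_d(x)\le V_d(x)-\varepsilon q(x)$ for all $x$.

*Proof.* Put $a=\varepsilon\alpha_0<1$. By (2), increasing $r$ if necessary, there are $m,r$ with $m+r=d-1$ and
$$\eta(1-a)^m+\lambda^r\le1.$$
This forces $r\ge1$. Along $\pi_d(x)$ write $q_j=q(x_j)$, and set
$$\nu=V_d(x)-q_0,\qquad c_j=S_j+q_j-q_0\quad(0\le j\le d-1).$$
Since $\ell_j\ge q_j$ and $S_d\le V_d(x)$,
$$c_0=0,\qquad c_j-c_{j-1}\ge q_j,\qquad 0\le c_{d-1}\le\nu .$$

Suppose the lemma fails at $x$. We have $w_{d,j}(x)=\eta c_j+\eta q_0+U(x_j)-q_j$, so
$$U(x_j)-q_j>\nu-\eta c_j\qquad(1\le j\le d-1).\tag{5}$$
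We bound the left side in two ways.

First, (A3) gives $U(x_j)-q_j\le q_j/b$. Thus $c_j-c_{j-1}>b(\nu-\eta c_j)$, which rearranges to
$$\nu-\eta c_{j-1}>\lambda^{-1}(\nu-\eta c_j).\tag{6}$$

Second, (A3) and (4) give
$$U(x_j)-q_j\le V_d(x)-S_j-q_j+q_j/\alpha_0=\nu-c_j+q_j/\alpha_0 .$$
With (5), this yields $q_j>ac_j$. Hence
$$c_{j-1}<(1-a)c_j .\tag{7}$$

Applying (7) for $j=d-1,\dots,r+1$ gives $c_r\le(1-a)^m\nu$. Applying (6) for $j=r,\dots,1$ then gives
$$\nu>\lambda^{-r}(\nu-\eta c_r)\ge\lambda^{-r}\big(1-\eta(1-a)^m\big)\nu\ge\nu,$$
a contradiction. ∎

**Lemma 3.** Let $d\ge D(\varepsilon)$ and $2\le k\le d$. If the selection rule of depth $k$ moves $x$ to $x^+$ at cost $\ell$, then
$$W_d(x^+)\le W_k(x)-\eta\ell .$$

*Proof.* Let $(k',j)$ be the chosen pair. If $j\ge2$, Lemma 1(ii) gives
$$W_k(x)-\eta\ell=w_{k'-1,j-1}(x^+)\ge W_d(x^+).$$
If $j=1$, then $V_d\le U$ and Lemma 2 give
$$W_k(x)-\eta\ell=U(x^+)-\varepsilon q(x^+)\ge W_d(x^+).\qquad∎$$

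**Property $G(\varepsilon)$ in (a) and (c).** In case (c), take $d=D(\varepsilon)$. If $z\ge W_d(x)$, Lemma 2 shows that the search stops by depth $d$. Lemma 3 then shows that the updated $z$ is at least $W_d(x^+)$. By induction, the search always stops by depth $d$.

In either case, let $w(t)$ be the score chosen at time $t$. It is nonnegative because $U\ge V\ge q$. Lemmas 2 and 3 in case (a), and the stopping test in case (c), give
$$w(t+1)\le w(t)-\eta\ell(t),\qquad w(t)\le V(x(t))-\varepsilon q(x(t)).$$
Since $\alpha V\le q\le\ell$, the second inequality implies
$$w(t)\le(1-\varepsilon\alpha)V(x(t))\le\frac{1-\varepsilon\alpha}{\alpha}\,\ell(t).$$
Therefore $w(t+1)\le\big(1-\frac{\eta\alpha}{1-\varepsilon\alpha}\big)w(t)=\lambda w(t)$. Telescoping gives
$$\eta\sum_{s\ge t}\ell(s)\le w(t)\le\lambda^t(1-\varepsilon\alpha)V(x(0)),$$
which is $G(\varepsilon)$.

**The bound on $D(\varepsilon)$.** With $a=\varepsilon\alpha_0$, take $r=\lceil1/a\rceil$ and $m=\lceil a^{-1}\ln(1+a/\alpha)\rceil$. Then $rb\ge\alpha/a$. By Bernoulli's inequality,
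$$1-\lambda^r\ge\frac{\eta rb}{1+\eta rb}\ge\frac{\eta}{1+a/\alpha}\ge\eta(1-a)^m .$$
So $D(\varepsilon)\le1+m+r$, which gives the stated bound.

**Part (b).** Let $m$ attain the minimum in (3), and put $r=d-1-m$. The hypothesis $d>D_*$ says that $rb>(1-\alpha_0)^m$. As $\eta\downarrow0$,
$$\eta(1-\varepsilon\alpha_0)^m+\lambda^r=1+\eta\big((1-\alpha_0)^m-rb\big)+O(\eta^2).$$
This is less than $1$ for small $\eta$, so $d\ge D(\varepsilon)$ and (a) applies. The two bounds on $D_*$ follow by taking $m=0$ and $m=\lceil\alpha_0^{-1}\ln(\alpha_0/\alpha)\rceil$ in (3). ∎

## 4. Proof of Theorem 2

### Graphs as switched systems

Assume $\alpha\le\alpha_0\le1$. Take a finite directed graph whose vertices carry numbers $0\le L_v\le U_v$, with $U_v>0$. Suppose each edge $v\to v'$ has a *cost* $\kappa$ and a *gain* $s>0$ satisfying
$$\kappa\ge\max\{\alpha U_v,\ \alpha_0(U_v-L_v)\},\qquad L_v\le\kappa+sL_{v'} .\tag{8}$$

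Give the state space one basis vector $e_v$ per vertex. Set $\underline P=\operatorname{diag}(L_v)$, $\overline P=\operatorname{diag}(U_v)$, $B_i=0$ and $R_i=1$. The modes are:

- for each edge, a mode with $A=\sqrt s\,e_{v'}e_v^\top$, whose $Q$ is $\overline P$ with the $v$-th diagonal entry replaced by $\kappa$;
- one further mode with $A=0$ and $Q=\overline P$.

This system is admissible. The matrices $Q_i$ and $A_i^\top\underline PA_i$ are diagonal, so (A1) and (A3) follow entry by entry from (8), $L_v\le U_v$ and $\alpha_0\le1$. The last mode gives $V\le U$. The optimum is attained because $u=0$ is optimal and the cost is lower semicontinuous on the compact space of mode sequences.

At a state $\sqrt\sigma\,e_v$, each mode does one of two things:

- It follows an edge leaving $v$, pays $\sigma\kappa$, and reaches $\sqrt{\sigma s}\,e_{v'}$.
- It *exits*: it pays $\sigma U_v$ and reaches $0$.

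### An extremal chain

Put $N=d-1$. We treat both parts together, setting $\varepsilon=1$ and $\eta=0$ for part (b).

**Lemma 4.** Under the hypothesis of (a) or (b), for every sufficiently small $\delta\ge0$ there are numbers $0=c_0<c_1<\dots<c_N=1-\delta$ such that $\kappa_j=c_j-c_{j-1}$ satisfies
$$\kappa_j\ge\max\{\alpha_0(\varepsilon c_j+\delta),\ b(1-\eta c_j)\}\qquad(1\le j\le N).\tag{9}$$

*Proof.* Define $t_0=1-\delta$ and
$$t_{k+1}=t_k-\max\{\alpha_0(\varepsilon t_k+\delta),\ b(1-\eta t_k)\}.$$
The maximum is always positive, so $t_k$ decreases. If $t_N>0$, the numbers $c_j=t_{N-j}$ for $1\le j\le N$ satisfy (9). By continuity, it suffices to prove $t_N>0$ when $\delta=0$.

As $k$ grows, the first entry of the maximum decreases and the second does not. So, for some $m+r=N$, the first entry is used in the first $m$ steps and the second in the remaining $r$ steps. In particular, $t_m=(1-\varepsilon\alpha_0)^m$.

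If $\eta>0$, then $1-\eta t_N=\lambda^{-r}(1-\eta t_m)$, which is less than $1$ because $d<D(\varepsilon)$. If $\eta=0$, then $t_N=t_m-rb$, which is positive because $d<D_*$. ∎

### The system

Fix a small $\delta\in(0,b)$ and put $\kappa_0=b$. Then (9) also holds for $j=0$. For $0\le j\le N$ define
$$h_j=1-\eta c_j,\qquad U_j=\kappa_j+h_j,\qquad L_j=\kappa_j+1-\delta-c_j .$$
Add a vertex $N+1$ with
$$\kappa_{N+1}=\alpha_0,\qquad h_{N+1}=1-\alpha_0,\qquad U_{N+1}=1,\qquad L_{N+1}=0 .$$
Every $h_v$ lies in $(0,1]$, and $L_1=1-\delta$.

There are *forward edges* $j\to j+1$ for $1\le j\le N$, and *restart edges* $v\to1$ for every $v$. An edge $v\to v'$ has cost $\kappa_v$ and gain
$$s=\frac{h_v}{\eta\kappa_{v'}+h_{v'}} .\tag{10}$$
Thus a restart from $v$ has gain $h_v$, and a forward edge from $j<N$ has gain $1$.

We check (8). The first inequality follows from (9), because $U_j-L_j=\varepsilon c_j+\delta$ and because $\alpha U_j\le\kappa_j$ is equivalent to $bh_j\le\kappa_j$. The second holds with equality on forward edges. On a restart from $j\le N$ it reads
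$$1-\delta-c_j\le(1-\eta c_j)(1-\delta),$$
which is true. At vertex $N+1$ both inequalities are immediate.

Following forward edges from vertex $1$ shows that $V_k(e_1)\le L_1=1-\delta$ for $0\le k\le N$. Restarting first therefore gives, for every vertex $v$ and every $1\le k\le d$,
$$V_k(e_v)\le\kappa_v+h_v(1-\delta)<U_v .$$
So no plan of length at most $d$ begins with an exit. By homogeneity, every depth-$d$ planner started at $e_0$ follows edges forever.

Along any such walk, write $x(t)=\sqrt{\sigma_t}\,e_{v_t}$ and $H_t=\sigma_th_{v_t}$. By (10),
$$H_0=1,\qquad H_t=\eta\,\ell(t+1)+H_{t+1}.$$

If $\eta=0$, then $|x(t)|^2\ge H_t=1$ for all $t$. This proves (b).

If $\eta>0$, the stage costs are summable, so $\sigma_t\to0$ and $H_t\to0$. The total cost of the walk is then exactly
$$b+1/\eta=\rho(\varepsilon)(1+b)=\rho(\varepsilon)U_0,\tag{11}$$
which is at least $\rho(\varepsilon)V(e_0)$.

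Finally, $d<D(\varepsilon)$ is a finite set of strict inequalities, so it persists for a slightly larger $\varepsilon$. Running the construction with that value gives the strict inequality in (a). ∎

## 5. Proof of Theorem 3

**(a)** Along a $k$-plan at $x$, put $g=V(x)-V_k(x)$ and $Y_j=V(x)-S_j$. Bellman's inequality gives $Y_j\le V(x_j)\le U(x_j)$, and (4) gives $L(x_j)\le Y_j-g$. By (A3),
$$Y_j-Y_{j+1}=\ell_j\ge\max\{\alpha Y_j,\ \alpha_0g\}\qquad(j<k).$$
Also $Y_k\ge g$. Use the first lower bound for the first $k-m$ steps and the second for the last $m$ steps. This gives
$$(1+m\alpha_0)g\le Y_{k-m}\le(1-\alpha)^{k-m}V(x).$$
Minimizing over $m$ proves (a).

**(b)** By (a), every closed-loop step satisfies
$$(1-\varepsilon\alpha)V(x^+)\le V_{d-1}(x^+)=V_d(x)-\ell\le V(x)-\ell .$$
Since $\ell\ge\alpha V(x)$, this gives both
$$V(x^+)\le\lambda V(x)\qquad\text{and}\qquad\eta\ell\le(1-\varepsilon\alpha)\big(V(x)-V(x^+)\big).$$
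Summing the second inequality from time $t$ onward and using the first proves $G(\varepsilon)$.

For the entry in the table, let $\alpha_0\le1$ and $m=\lceil1/\alpha-1/\alpha_0\rceil$. Then $m<1/\alpha$ and $1+m\alpha_0\ge\alpha_0/\alpha$. Hence $\theta_{d-1}<\alpha$ whenever $d\ge1+\alpha^{-1}(1+\ln(1/\alpha_0))$.

**(c)** Put $y_k=1/\theta_k$. The definition of $\theta_k$ gives $y_0=1$ and
$$y_{k+1}\ge\max\{y_k+\alpha_0,\ y_k/(1-\alpha)\}.$$
Given $N\ge1$ and $0<g\le\theta_N$, take vertices $0,\dots,N$ with
$$U_0=1,\qquad U_j=gy_{N-j}\quad(j\ge1),\qquad L_j=U_j-g\quad(j\ge0).$$
For $j<N$, add an edge $j\to j+1$ with gain $1$ and cost $U_j-U_{j+1}$. Condition (8) holds because
$$U_j\ge\max\{U_{j+1}+\alpha_0g,\ U_{j+1}/(1-\alpha)\}.$$

Every mode sequence from $e_0$ exits within $N+1$ steps at total cost $1$, so $V(e_0)=1$. Following the $N$ edges gives $V_N(e_0)=L_0=1-g$. Taking $N=k$ and $g=\theta_k$ gives equality in (a).

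Now take $N=d-1$ and $g=\varepsilon'\alpha\le\theta_N$, where $0<\varepsilon'\le1$. Add a loop at vertex $0$ with cost $\alpha$ and gain $s=(1-\alpha)/(1-g)$. It satisfies (8), since $\alpha_0g\le\alpha$ and $\alpha+sL_0=1$.

Every sequence of $d$ inputs from $e_0$ has $S_d+L(x_d)\ge1$. If it starts with the loop, this follows from (A1). Otherwise it exits within $d$ steps. The loop followed by the $N$ path edges attains the value $1$, so it is a $d$-plan.

Looping forever is therefore a closed-loop solution. For $\varepsilon'=1$ it is constant. For $\varepsilon'<1$ it costs $\alpha/(1-s)=\rho(\varepsilon')$, while $V(e_0)\le1$. Choose $\varepsilon'$ slightly above $\varepsilon$ for the second claim, and $\varepsilon'=1$ for the third. ∎

## 6. Proof of Theorem 4

We use the following consequence of SETH [11]. There is no $\tau'>0$ for which satisfiability of CNF formulas with $n'$ variables and $\mu$ clauses can be decided in time $2^{(1-\tau')n'}\mathrm{poly}(n',\mu)$. We split the variables into blocks, as in [12].

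**A fixed graph.** Let $N=D(\varepsilon)-2\ge2$. Choose a rational $\varepsilon'\in(\varepsilon,1)$ with $N+1<D(\varepsilon')$. Let $\Gamma$ be the graph of Section 4 for $\varepsilon'$ and $\delta=0$, with vertex $N+1$ removed. Its data are rational and satisfy (8). Also
$$L_1=1,\qquad L_j=\kappa_j+L_{j+1}\quad(1\le j<N),\qquad L_N=\kappa_N,\tag{12}$$
and every $L_v$ is positive.

By (11), every infinite walk from vertex $0$ costs $\rho(\varepsilon')U_0$. This exceeds $C:=\rho(\varepsilon)U_0$. By König's lemma, there is a constant $T$ such that every walk of $T$ edges from vertex $0$ costs more than $C$.

**The system.** Take a formula with $\mu$ clauses and $Np$ variables, adding dummy variables if necessary. Split the variables into $N$ blocks of size $p$.

The modes are a symbol *stop* and all pairs $(j,\xi)$ with $1\le j\le N$ and $\xi\in\{0,1\}^p$. Such a pair means "move to vertex $j$ and assign $\xi$ to block $j$". Thus $M=N2^p+1$. All modes have $B_i=0$, $R_i=1$ and the same diagonal matrix $Q$.

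A *token* consists of a clause, a walk in $\Gamma$ from $0$ of length $t\le T$, and a string of $t$ bits. There is one coordinate for each token. Each token with $t<T$ also has its own *penalty* coordinate. Hence $n=O(\mu)$.

For a token, let $v$ be the last vertex of its walk and $\sigma$ the product of the gains along it. The matrices $Q,\underline P,\overline P$ are diagonal, with the following entries.

| Coordinate | $Q$ | $\underline P$ | $\overline P$ |
|---|---|---|---|
| token with $t<T$ | $\sigma\kappa_v$ | $\sigma L_v$ | $\sigma U_v$ |
| token with $t=T$ | $\sigma L_v$ | $\sigma L_v$ | $\sigma L_v$ |
| penalty | $K$ | $K$ | $K$ |

Here $K=O(\mu)$ is an integer exceeding $\mu C$ and all the numbers $\sigma L_v$.

Every mode sends penalty coordinates and tokens with $t=T$ to zero. On a token with $t<T$, the modes act as follows.

- If $v\to j$ is an edge, mode $(j,\xi)$ extends the walk by that edge. It appends the bit $1$ if assigning $\xi$ to block $j$ satisfies the token's clause, and $0$ otherwise.
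- If $v=N$ and one of the last $N$ bits is $1$, *stop* sends the token to zero.
- In every other case, the token goes to its penalty coordinate.

No mode sends two basis vectors to the same nonzero vector. Consequently $A_i^\top\underline PA_i$ is diagonal. Moreover, the cost of a mode sequence from $x$ is the sum of its costs from the basis vectors, weighted by the squared coordinates of $x$. Conditions (A1) and (A3) now follow coordinatewise from (8), (12) and the choice of $K$.

Suppose $(\xi_1,\dots,\xi_N)$ satisfies the formula. The sequence
$$(1,\xi_1),\ \dots,\ (N,\xi_N),\ \textit{stop}$$
sends every basis vector to zero. By (12), its cost from a token with $t<T$ is $\sigma(\kappa_v+h_vL_1)=\sigma U_v$, whether or not length $T$ is reached on the way. From every other coordinate, its cost is also the corresponding entry of $\overline P$. Thus $V\le U$, and the optimum is attained as in Section 4. The system is therefore admissible.

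**Recovering an assignment.** Still assuming satisfiability, start at the sum of the $\mu$ tokens with empty walk. Since $V(x(0))\le\mu U_0$, a controller as in the theorem pays at most $\mu C$.

By the choice of $T$, its first $T$ modes cannot all follow edges of $\Gamma$. Consider the first one that does not. No token can enter a penalty coordinate, since $K>\mu C$. So this mode is *stop*, the walk is at vertex $N$, and every clause has a $1$ among its last $N$ bits. The last $N$ vertices of any walk ending at $N$ are $1,\dots,N$. The preceding $N$ modes therefore form a satisfying assignment.

For an arbitrary formula, build the system, run the controller for $T$ steps under its time bound, and check the resulting assignment, if there is one. This decides satisfiability in time
$$\big(2^p+2^{(N-\tau)p}\big)\,\mathrm{poly}(p,\mu).$$
There are $Np$ variables and $N\ge2$, so this contradicts SETH. ∎

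## 7. Extensions and scope

**The case $\alpha_0>1$.** By (4) and (A3), the first step of any plan satisfies
$$\ell+L(x^+)\le U(x)\le L(x)+\ell/\alpha_0 .$$
Also $(1-1/\alpha_0)q\le L\le q/\alpha$. So $L$ is a Lyapunov function, and every planner of depth at least $1$ is globally exponentially stabilizing.

**Semidefinite state costs.** The source lists two directions for future work: a stopping criterion, and replacing $Q_i\succ0$ by detectability. Theorem 1(c) supplies the first. For the second, let $Q_i\succeq0$ and assume the following quadratic form of the detectability condition in [13]. For some $\Pi\succeq0$ and $c>0$,
$$\hat\ell(x,u,i):=\ell(x,u,i)+x^\top\Pi x-(x^+)^\top\Pi x^+\ge c|x|^2\qquad\text{for all }x,u,i .$$
Replace $\ell$ by $\hat\ell$, add $x^\top\Pi x$ to $L$ and $U$, and take $q(x)=c|x|^2$.

By telescoping, the plans are unchanged and (A1) is preserved. Finiteness of either total cost forces $x_j\to0$, so $V$ becomes $V+x^\top\Pi x$ and (A2) is preserved. The proofs of Theorem 1 and Theorem 3(a,b) use $q$ only as a positive definite lower bound on the stage cost satisfying (A3). They therefore apply to the modified cost, with $\alpha$ and $\alpha_0$ computed from the modified data.

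**Scope.** The optimality claims are worst-case statements for given $(\alpha,\alpha_0)$, and the extremal systems grow with the depth. Bounds that use more information, such as those of [5], can be smaller for a particular system. Theorems 1(b) and 2(b) do not cover the boundary case $d=D_*$, which arises only when $D_*$ is an integer. Theorem 4 is conditional on SETH; Theorems 1–3 are unconditional.

## References

1. M. Granzotto, R. Postoyan, D. Nešić, J. Daafouz, L. Buşoniu. An optimistic planning algorithm for switched discrete-time LQR. arXiv:2508.19054, 2025.
2. B. Lincoln, A. Rantzer. Relaxing dynamic programming. *IEEE Trans. Automat. Control* 51, 2006.
3. L. Grüne. Analysis and design of unconstrained nonlinear MPC schemes for finite and infinite dimensional systems. *SIAM J. Control Optim.* 48, 2009.
4. L. Grüne, J. Pannek, M. Seehafer, K. Worthmann. Analysis of unconstrained nonlinear MPC schemes with time varying control horizon. *SIAM J. Control Optim.* 48, 2010. arXiv:1006.2529.
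5. J. Köhler, M. N. Zeilinger, L. Grüne. Stability and performance analysis of NMPC: detectable stage costs and general terminal costs. *IEEE Trans. Automat. Control* 68, 2023. arXiv:2110.11021.
6. M. Granzotto, R. Postoyan, D. Nešić, L. Buşoniu, J. Daafouz. Value iteration with stopping criterion: finite iterations, stability, and near-optimality guarantees. arXiv:2606.23229, 2026.
7. M. Perez, I. Sanchez, F. Fele, D. Limon. On the recursive feasibility and stability of MPC without terminal constraints. arXiv:2611.23017, 2026.
8. M. Alamir. Contraction-based nonlinear model predictive control formulation without stability-related terminal constraints. *Automatica* 75, 2017.
9. A. Fürnsinn, C. Ebenbauer, B. Gharesifard. Flexible-step model predictive control based on generalized Lyapunov functions. arXiv:2211.02780.
10. L. Grüne, A. Rantzer. On the infinite horizon performance of receding horizon controllers. *IEEE Trans. Automat. Control* 53, 2008.
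11. R. Impagliazzo, R. Paturi. On the complexity of $k$-SAT. *J. Comput. System Sci.* 62, 2001.
12. M. Pătraşcu, R. Williams. On the possibility of faster SAT algorithms. *Proc. SODA*, 2010.
13. G. Grimm, M. J. Messina, S. E. Tuna, A. R. Teel. Model predictive control: for want of a local control Lyapunov function, all is not lost. *IEEE Trans. Automat. Control* 50, 2005.
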